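# A short proof of power savings for the sixth and twelfth moments of Dirichlet $L$-functions to prime power moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of a fixed odd prime. We show that the sixth and twelfth moments of $L(1/2,\chi)$ over primitive characters modulo $q$ are $O(q^{5/4-1/68+\varepsilon})$ and $O(q^{2-1/5000+\varepsilon})$. This contains, and slightly improves, a recent theorem of Miao and Zhang. The proof uses only the approximate functional equation and textbook tools. The main simplification is a translation symmetry that replaces the evaluation and averaging of dual exponential sums in the critical range.

## 1. Introduction

Fix an odd prime $p$, let $q$ run through its powers, and put
$$\mathcal M_j(q)=\sum_{\chi \bmod q,\ \chi\text{ primitive}}|L(1/2,\chi)|^j .$$

The bound $\mathcal M_4(q)\ll q^{1+\varepsilon}$ is classical. Milićević and White [MW] proved $\mathcal M_{12}(q)\ll q^{2+\varepsilon}$, the analogue of Heath-Brown's theorem [HB] for the zeta function. Together these give $\mathcal M_6(q)\ll q^{5/4+\varepsilon}$.

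For the zeta function, de Faveri and Pandey [DFP] recently lowered both exponents, obtaining $5/4-1/60$ for the sixth moment. Miao and Zhang [MZ, Theorem 1.1] carried their method to prime power moduli and proved the best bounds known there so far:
$$\mathcal M_6(q)\ll q^{5/4-3/332+\varepsilon},\qquad \mathcal M_{12}(q)\ll q^{2-51/261961+\varepsilon}.$$
Their proof also relies on the theorem of [MW], and on Milićević's theory of $p$-adic exponent data and his sub-Weyl bound [Mi].

We give a much shorter proof that uses none of these results.

**Theorem.** *For every odd prime $p$, every power $q>1$ of $p$ and every $\varepsilon>0$,*
$$\mathcal M_6(q)\ll_{p,\varepsilon} q^{5/4-1/68+\varepsilon},\qquad \mathcal M_{12}(q)\ll_{p,\varepsilon} q^{2-1/5000+\varepsilon}.$$

Since $1/68>3/332$ and $1/5000>51/261961$, this contains the theorem of Miao and Zhang.

**What is new.**

1. In [DFP] and [MZ], the central step evaluates a dual kernel by stationary phase, expands a $2k$-th moment into cubic exponential sums or integrals, and averages these over the dual frequency. This leads to additive energies at many scales. We replace all of it by one identity, (8) below, and Parseval's formula. The identity holds for every dual frequency, whether or not it is divisible by $p$, and only one energy occurs. It also loses less, which is why the sixth moment improves.
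2. The large central values in all ranges lead to one problem on $\mathbb Z/R\mathbb Z$, so no separate correlation and aggregation argument is needed. One elementary derivative test (Lemma 3) replaces both the exponent data and the sub-Weyl bound.
3. We sort the off-diagonal terms $n_1\ne n_2$ by the exact power of $p$ dividing $n_1-n_2$, and expand about their midpoint. The phase is then a Kloosterman phase plus a cubic term of small period. The resulting frequencies solve a quartic congruence, and their spacing follows directly from a Gauss sum bound.

**What is borrowed.** Short second moments and Halász–Montgomery duality are used as in [HB] and [MW]. The use of Hölder's inequality together with an energy bound, and the proof of that bound (Step 2 in §3), follow [DFP], who build on Guth and Maynard [GM]. The square-root coordinate $w$ in §5 is that of [MZ]. The differencing in Lemma 3 is a $p$-adic version of Sargos's analogue of the $A^4$-process [Sa]. We prove everything we need from these sources.

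**Notation.** The letters $D,E,P,Q,R,S,\Upsilon$ denote powers of $p$, and $v$ is the $p$-adic valuation. We write $e(x)=e^{2\pi ix}$. For $a\in\mathbb Z_p$ we put $(a,S)=p^{\min(v(a),v(S))}$ and $e_S(a)=e(a'/S)$, where $a'\equiv a \pmod S$ is an integer. A star restricts a sum to units. Implied constants may depend on $p$, $\varepsilon$ and the fixed integers $c,k$ below. We shall twice use the elementary bound
$$\sum_{0<|b|<B}(b,R)^{1/2}\ll B. \tag{1}$$

## 2. Exponential sums

The first two lemmas are standard.

**Lemma 1.** *Let $f,g\in\mathbb Z_p[x]$ have reductions modulo $p$ of degrees $2$ and $1$ respectively. For $a,a'\in\mathbb Z_p$, the sum $\sum_{x\bmod R}e_R(af(x)+a'g(x))$ has modulus at most $\sqrt{R\,(a,R)}$, and it vanishes unless $(a,R)\mid a'$.*

*Proof.* If $\phi\in\mathbb Z_p[x]$ has reduction of degree 1, its difference quotients are units, so it permutes the residues modulo $S$. Hence $\sum_{x\bmod S}e_S(t\phi(x))=0$ unless $S\mid t$. If $\phi$ has reduction of degree 2, we apply this to $(\phi(x+t)-\phi(x))/t$ for $1\le t\le S$ and get $|\sum_{x\bmod S} e_S(\phi(x))|^2=S$.

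Now cancel $d=\min((a,R),(a',R))$ from the phase and the modulus. If $(a,R)\nmid a'$, we are in the first case and the sum vanishes. Otherwise $d=(a,R)$ and the sum has modulus $d\sqrt{R/d}$. ∎

**Lemma 2.** *Let $p^2\le S\le E^2$ and $\phi,g\in\mathbb Z_p[x,1/x]$. Suppose that $\phi'$ and $\phi''$ have no common zero in $\mathbb F_p^\times$. Then*
$$\sum_{x\bmod S}^{*}e_S(\phi(x)+Eg(x))=\sqrt S\sum_{\substack{x\in\mathbb Z_p^\times\\ \phi'(x)=0}}\theta_S(\phi''(x))\,e_S(\phi(x)+Eg(x)),$$
*where $\theta_S(a)$ has modulus $1$ and depends only on $S$ and $a\bmod p$.*

*Proof.* Write $S=S_0S_1$ with $S_1\in\{S_0,pS_0\}$. Then $S_1\mid E$, so $e_S(Eg(x))$ has period $S_0$. The shift $x\mapsto x+S_1t$ multiplies the summand by $e_{S_0}(t\phi'(x))$. Averaging over $t$ leaves only the $x$ with $S_0\mid\phi'(x)$. By Hensel's lemma these are $x=x_0+S_0u$, with $\phi'(x_0)=0$ and $u \bmod S_1$. For them,
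$$\phi(x)\equiv\phi(x_0)+\tfrac12\phi''(x_0)S_0^2u^2\pmod S.$$
The sum over $u$ gives $S_0$ if $S_1=S_0$. Otherwise it gives $S_0$ times a quadratic Gauss sum modulo $p$. ∎

Fix an integer $c\ge 0$. A power series $F$ over $\mathbb Z_p$ whose coefficients tend to $0$ has *type $r$* if $v(F^{(r)}(x))\le c$ for all $x\in\mathbb Z_p$. In our applications $c$ depends only on $p$. Put $\kappa=1/5168$.

**Lemma 3.** *For any interval $I$ of $|I|$ integers,*
$$\sum_{x\in I}e_S(F(x))\ll
\begin{cases}(|I|+S^{2/9})\,S^{-1/216+\varepsilon}&\text{if $F$ has type }6,\\ (|I|+S^{2/17})\,S^{-\kappa+\varepsilon}&\text{if $F$ has type }10.\end{cases}$$

*Proof.* Let $Y$ be large. Let $\mu_r(S)$ be the supremum of $Y^{-1}|\sum_{x\in I}e_S(F(x))|$ over $F$ of type $r$ and $|I|\le Y$.

*Type 2.* Here $v(F'(x)-F'(y))\le v(x-y)+c$ whenever $x\equiv y \pmod{p^{c+1}}$. So, with $S_0$ as above, $F'(x)+t\equiv0\pmod{S_0}$ has $O(1)$ solutions modulo $S_0$ for each $t$. The averaging in Lemma 2 then gives $\sum_{x \bmod S}e_S(F(x)+tx)\ll\sqrt S$. By completion,
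$$\mu_2(S)\ll S^{-1/2}+Y^{-1}S^{1/2}\log 2S. \tag{2}$$

*Differencing.* We claim that for $r\in\{6,10\}$, $1\le H\le Y^{1/4}$ and $S\gg Y^{9/2}$,
$$\mu_r(S)^{12}\ll Y^\varepsilon\Big(H^{-1}+\max_{S/Y^4\,\ll\, S'\,\le\, SH^4/Y^4}\mu_{r-4}(S')\Big). \tag{3}$$

Take $Y/H\le P<pY/H$ and put $a(x)=1_I(x)e_S(F(x))$. By Cauchy–Schwarz,
$$\Big|\sum_x a(x)\Big|^2\le 2P\sum_{\rho \bmod 2P}\Big|\sum_{x\equiv x'\equiv\rho}a(x)a(x')\Big|.$$
Write $x=y+Pt$ and $x'=y-Pt$. Then $\rho$ depends only on $y$ and the parity of $t$, so the right side is at most
$$4P\sum_{y\in I}\Big|\sum_{t\in\mathcal H}a(y+Pt)a(y-Pt)\Big|,$$
where $\mathcal H$ consists of either the even or the odd integers in $[-H,H]$.

Apply Hölder's inequality with exponent 6 to the sum over $y$. Group the cube of the inner sum by the $O(H^2)$ values of $t_1^2+t_2^2+t_3^2$, and apply Cauchy–Schwarz over these values. With $\sigma_j=t_1^j+t_2^j+t_3^j-t_4^j-t_5^j-t_6^j$, this gives
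$$\Big|\frac1Y\sum_x a(x)\Big|^{12}\ll\frac1{H^4}\sum_{\substack{\mathbf t\in\mathcal H^6\\ \sigma_2=0}}\frac1Y\Big|\sum_{y\in I_{\mathbf t}}e_S(F_{\mathbf t}(y))\Big|,\qquad F_{\mathbf t}=2\sum_{j=4,6,\dots}\sigma_jP^j\frac{F^{(j)}}{j!},$$
where $I_{\mathbf t}\subseteq I$ is an interval. There are $O(H^{4+\varepsilon})$ tuples $\mathbf t$, by the divisor bound for sums of two squares.

If $\sigma_4\neq0$, put $g=p^{v(\sigma_4)}\le3H^4\le 3Y$. As $P^2\ge Y^{3/2}$, we have
$$F_{\mathbf t}/(gP^4)\equiv(\sigma_4/g)F^{(4)}/12\pmod{p^{c+1}}$$
coefficientwise, so $F_{\mathbf t}/(gP^4)$ has type $r-4$. Its modulus $S'=S/(gP^4)$ lies in the range stated in (3).

If $\sigma_2=\sigma_4=0$, the identity $(x+y-z)^2-(x^2+y^2-z^2)=2(x-z)(y-z)$ gives
$$(t_1^2-t_6^2)(t_2^2-t_6^2)=(t_4^2-t_3^2)(t_5^2-t_3^2).$$
If the two sides are nonzero, then $t_1,t_2,t_6$ leave $O(H^\varepsilon)$ choices for $t_4\pm t_3$ and $t_5\pm t_3$. If they vanish, then $\sigma_2=0$ shows that the six squares are equal in pairs. So there are $O(H^{3+\varepsilon})$ such tuples, and (3) follows.

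*Conclusion.* For type 6 take $Y=S^{2/9}$ and $H=Y^{1/4}$. Then $Y^{1/2}\ll S'\le Y^{3/2}$, so (2) and (3) give $\mu_6(S)\ll Y^{-1/48+\varepsilon}$.

For type 10 take $Y=S^{2/17}$ and apply (3) twice, first with $H=Y^{3/152}$ and then with $H=Y^{9/38}$. The final modulus satisfies $Y^{1/2}\ll S''\le Y^{29/19}$. We obtain in turn
$$\mu_2(S'')\ll Y^{-9/38+\varepsilon},\qquad \mu_6(S')\ll Y^{-3/152+\varepsilon},\qquad\mu_{10}(S)\ll Y^{-1/608+\varepsilon}.$$
In both cases, cut a general interval into $O(1+|I|/Y)$ pieces of at most $Y$ integers. ∎

## 3. Large values on $\mathbb Z/R\mathbb Z$

Let $R=E\Upsilon$ with $E\ge p$ and $1\le\Upsilon\le E$. Let $1\le N\le R/4$, and let
$$f(x)=\alpha x^2+\beta x^4,\qquad \alpha\in\mathbb Z_p^\times,\quad \beta\in E\mathbb Z_p .$$
Let $X$ be the set of units $\xi\bmod R$ such that $f(\xi)\equiv m\pmod R$ for some integer $|m|\le N$. For $|a_\xi|\le1$ and $Z>0$ put
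$$\mathcal D(w)=\sum_{\xi\in X}a_\xi e_R(w\xi),\qquad T=\frac1Z\sum_{\substack{w\bmod R\\ |\mathcal D(w)|\ge Z}}|\mathcal D(w)|,\qquad \Lambda=\frac{N^2}{Z^2}.$$

**Proposition 4.**

(a) *If $R\le N^{4/3}$ and $Z^2/N\ge\sqrt E$, then for every integer $k\ge2$,*
$$T\ll\Big(\Lambda+\Upsilon^{\frac{k+1}{2k}}E^{\frac1{2k}}\Lambda^{1-\frac1k}+\Upsilon^{\frac k2+1}E^{\frac14}\Big)\log R .$$

(b) *If $R$ is large and $Z^2/N\ge R^\varepsilon(R^{1/2-\kappa}+N^{17/30})$, then $T\ll\Lambda$.*

Both parts begin with duality. We have
$$f(\xi)-f(\xi')=(\xi-\xi')(\xi+\xi')(\alpha+\beta\xi^2+\beta\xi'^2).$$
So for units, $f(\xi)\equiv f(\xi')\pmod R$ forces $\xi'\equiv\pm\xi$. In particular $|X|\le4N$. Put $B=\lfloor R/(4N)\rfloor\asymp R/N$. The Fejér kernel
$$\Phi(m)=\Big|\frac1B\sum_{0\le b<B}e_R(bm)\Big|^2=\frac1B\sum_{|b|<B}\Big(1-\frac{|b|}B\Big)e_R(bm)$$
is at least $1/2$ for $|m|\le N$.

Let $W$ be any set of residues on which $|\mathcal D|\ge Z$, and put $T_W=Z^{-1}\sum_{w\in W}|\mathcal D(w)|$, so that $|W|\le T_W$. Let $\gamma=\mathcal D/|\mathcal D|$ on $W$ and $\gamma=0$ elsewhere, and write $\hat\gamma(\xi)=\sum_w\gamma(w)e_R(-w\xi)$. Then $ZT_W=\sum_{\xi\in X} a_\xi\overline{\hat\gamma(\xi)}$, so Cauchy–Schwarz gives
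$$Z^2T_W^2\le 8N\sum_{\xi\bmod R}^{*}\Phi(f(\xi))\,|\hat\gamma(\xi)|^2. \tag{4}$$

### Proof of (a)

Split the large values into $O(\log R)$ sets $W$ with the following property: for some $K\ge1$, every class modulo $E$ that meets $W$ contains between $K$ and $2K$ points of $W$. It suffices to bound each $T_W$.

Let $\overline W$ be the image of $W$ modulo $E$, so that $K|\overline W|\le|W|$. Let $\mathcal E$ be the number of solutions of
$$u_1+\dots+u_k\equiv u_{k+1}+\dots+u_{2k}\pmod E,\qquad u_i\in\overline W. \tag{5}$$

**Step 1: spacing.** We show that for $0<\ell<R$,
$$\#\{\xi\in X:\xi+\ell\in X\}\ll N^2/R. \tag{6}$$

Suppose that the set contains some $\xi$, with $f(\xi)\equiv m$, $f(\xi+\ell)\equiv m'$ and $|m|,|m'|\le N$. Then $(\ell,R)$ divides $m-m'$, and if $m=m'$ then $\ell\equiv-2\xi$ is a unit. In either case $(\ell,R)\le2N$. Hence $R\nmid b\ell$ for $0<|b|<B$.

Let $g(x)=(f(x+\ell)-f(x))/\ell$. The count is at most
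$$4\sum_{\xi\bmod R}\Phi(f(\xi+\ell))\Phi(f(\xi))\le\frac4{B^2}\sum_{|b|,|b'|<B}\Big|\sum_{\xi\bmod R} e_R\big((b+b')f(\xi)+b\ell g(\xi)\big)\Big|.$$
By Lemma 1, the terms with $b+b'=0$ vanish unless $b=0$. By Lemma 1 and (1), the terms with $b+b'\ne0$ contribute $O(\sqrt R)$. The total is $O(R/B^2+\sqrt R)$, which is $O(N^2/R)$ because $R\le N^{4/3}$.

**Step 2: energy.** The indicator function of $\overline W$ is at most
$$\frac1{KZ^2}\sum_{w\equiv u\ (E)}|\mathcal D(w)|^2=\frac{\Upsilon}{KZ^2}\sum_{t\bmod E}\Gamma(t)e_E(tu),\qquad \Gamma(t)=\sum_{\xi-\xi'\equiv\Upsilon t\ (R)}a_\xi\overline{a_{\xi'}}.$$
Here $\Gamma(0)\ll N$, and $\Gamma(t)\ll N^2/R$ for $t\not\equiv0$ by (6). Use this majorant for $u_{2k}$ in (5). With $J(t)=\sum_{u\in\overline W}e_E(tu)$, and using $N/Z^2\le E^{-1/2}$, we get
$$\mathcal E\ll\frac{\Upsilon}{K\sqrt E}|\overline W|^{2k-1}+\frac\Lambda K\cdot\frac1E\sum_{t\bmod E}|J(t)|^{2k-1}.$$

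The means of $|J|^2$ and $|J|^{2k}$ are $|\overline W|$ and $\mathcal E$. By Hölder's inequality, the mean of $|J|^{2k-1}$ is at most $|\overline W|^{1/(2k-2)}\mathcal E^{1-1/(2k-2)}$. Solving for $\mathcal E$ gives
$$K^{2k-1}\mathcal E\ll\Lambda^{2k-2}|W|+\Upsilon E^{-1/2}|W|^{2k-1}. \tag{7}$$

**Step 3: the symmetry.** For $b\in\mathbb Z$ define an operator on functions modulo $R$ by
$$U_b\gamma(x)=\frac1R\sum_{\xi\bmod R}\hat\gamma(\xi)\,e_R(bf(\xi)+x\xi).$$
We take norms and inner products with respect to counting measure. By Parseval's formula $U_b$ is unitary. By Lemma 1 its matrix entries have modulus at most $\sqrt{d/R}$, where $d=(b,R)$.

For $u\in\overline W$, let $\gamma_u$ be the restriction of $\gamma$ to the class $u \bmod E$, and put $G_u=U_b\gamma_u$. Then
$$\|G_u\|_{2k}^{2k}\le\|G_u\|_\infty^{2k-2}\|G_u\|_2^2\ll(d/R)^{k-1}K^{2k-1}.$$

Since $\beta\Upsilon\equiv0\pmod R$, we have
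$$f(\xi+\Upsilon)\equiv f(\xi)+2\alpha\Upsilon\xi+\alpha\Upsilon^2\pmod R.$$
Also $\hat\gamma_u(\xi+\Upsilon)=e_E(-u)\hat\gamma_u(\xi)$. Replacing $\xi$ by $\xi+\Upsilon$ in the definition of $G_u$ therefore gives
$$G_u(x)=e_E(x+\alpha b\Upsilon-u)\,G_u(x+2\alpha b\Upsilon). \tag{8}$$

By (8), the sum $\sum_x (G_{u_1}\cdots G_{u_k}\overline{G_{u_{k+1}}\cdots G_{u_{2k}}})(x)$ equals itself times
$$e_E(u_{k+1}+\dots+u_{2k}-u_1-\dots-u_k).$$
So it vanishes unless (5) holds. Expand $U_b\gamma=\sum_uG_u$ and bound the $\mathcal E$ surviving terms by Hölder's inequality. This yields
$$\|U_b\gamma\|_{2k}^{2k}\ll(d/R)^{k-1}K^{2k-1}\mathcal E. \tag{9}$$

**Step 4: conclusion.** Drop the star in (4) and expand $\Phi$. This gives
$$T_W^2\ll\Lambda\sum_{|b|<B}|\langle U_b\gamma,\gamma\rangle|\le\Lambda|W|+\Lambda|W|^{1-\frac1{2k}}\sum_{0<|b|<B}\|U_b\gamma\|_{2k}.$$
Insert (9) and (7), and sum over $b$ by (1). Since $|W|\le T_W$ and $\Lambda B/\sqrt R\le N\sqrt R/Z^2\le\sqrt\Upsilon$, we obtain
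$$T_W\ll\Lambda+\Upsilon^{\frac12}R^{\frac1{2k}}\Big(\Lambda^{1-\frac1k}+(\Upsilon E^{-1/2})^{\frac1{2k}}\,T_W^{1-\frac1k}\Big).$$
If the last term dominates, then $T_W\ll\Upsilon^{k/2+1}E^{1/4}$. This proves (a). ∎

### Proof of (b)

Let $W$ be the set of all large values. By (4),
$$Z^2T^2\le8N\sum_{w,w'\in W}|\mathcal K(w-w')|,\qquad \mathcal K(z)=\sum^{*}_{\xi\bmod R}\Phi(f(\xi))e_R(z\xi).$$
We always have $|\mathcal K(z)|\le2\sum_{m\bmod R}\Phi(m)\ll N$. We use this for the at most $p|W|$ pairs with $w\equiv w'\pmod{R/p}$.

For the other pairs write $z=dz'$, where $d=(z,R)$, and put $S=R/d\ge p^2$. Expand $\Phi$. In the sum $\sum^*_\xi e_R(bf(\xi)+z\xi)$, cancel the common power of $p$ and apply Lemma 2, with the quartic term as $Eg$. There is no unit critical point unless $b=db'$ with $p\nmid b'$, and in that case the only one is $-z'/(2\alpha b')$. Thus
$$\mathcal K(z)=\frac{d\sqrt S}B\sum_{\substack{|b'|<B/d\\ p\nmid b'}}\Big(1-\frac{d|b'|}B\Big)\theta_S(2\alpha b')\,e_S\Big(-\frac{z'^2}{4\alpha b'}+\frac{\beta z'^4}{16\alpha^4b'^3}\Big).$$

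If $S\le N^{17/15}$, we use the trivial bound $|\mathcal K(z)|\le2\sqrt S\le2N^{17/30}$.

If $S>N^{17/15}$, then $B/d\asymp S/N>S^{2/17}$. On each class $b'=b_0+px$ the factor $\theta_S$ is constant. Since $p\mid\beta$, the tenth derivative of the phase in $x$ has valuation exactly $10+v(10!)$. Lemma 3 and partial summation give $\mathcal K(z)\ll S^{1/2-\kappa+\varepsilon/2}$.

In both cases the hypothesis gives $\mathcal K(z)\ll R^{-\varepsilon/2}Z^2/N$. Hence
$$Z^2T^2\ll N^2T+R^{-\varepsilon/2}Z^2T^2,$$
and (b) follows. ∎

## 4. Reduction of the theorem

From now on $\varepsilon$ is small and $q$ is large, as we may assume. We write $A\lesssim B$ for $A\ll q^{O(\varepsilon)}B$, and put $\delta=1/5000$. Note that $5/4-1/68=21/17$.

The approximate functional equation [IK, Theorem 5.3 and Proposition 5.4] gives, for primitive $\chi$,
$$|L(1/2,\chi)|\le2\Big|\sum_{n\ge1}\chi(n)n^{-1/2}\Psi(n/\sqrt q)\Big|.$$
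Here $\Psi$ is real and depends only on $\chi(-1)$. It satisfies $y^i\Psi^{(i)}(y)\ll_{i,C}(1+y)^{-C}$ for all $i,C\ge0$.

A smooth partition of unity splits this sum into $O(\log q)$ pieces and a negligible tail. So it suffices to prove the two moment bounds for
$$\mathcal L(\chi)=M^{-1/2}\sum_n\chi(n)\omega(n/M),\qquad \tfrac12\le M\le q^{1/2+\varepsilon},$$
where $\omega$ is real, independent of $\chi$, supported in $[1,2]$, and satisfies $\omega^{(i)}\ll_i1$. Orthogonality applied to $\mathcal L(\chi)^2$, together with the divisor bound, gives
$$\sum_{\chi\bmod q}|\mathcal L(\chi)|^4\lesssim q. \tag{10}$$

Define
$$\Delta_D(\chi)=\frac1M\sum_{v(n_1-n_2)=v(D)}\chi(n_1)\overline{\chi(n_2)}\,\omega\Big(\frac{n_1}M\Big)\omega\Big(\frac{n_2}M\Big),\qquad \mathcal T(D)=\sum_{\substack{\chi\text{ primitive}\\ |\Delta_D(\chi)|\ge q^{4\varepsilon}}}|\Delta_D(\chi)|.$$

**Proposition 5.** *For $q^{4/17}\le D\le M$,*
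$$\mathcal T(D)\lesssim\min\big(q^{21/17}D^{-2},\ q^{2-\delta}D^{-5}\big).$$

*Proof of the Theorem, assuming Proposition 5.* By (10), the characters with $|\mathcal L(\chi)|\le q^{2/17+3\varepsilon}$ contribute $\lesssim q^{21/17}$ to the sixth moment and $\lesssim q^{33/17}$ to the twelfth.

We always have $\mathcal L(\chi)\ll M^{1/2}$. So let $q^{2/17+3\varepsilon}\le V\ll M^{1/2}$, and let $\mathcal X$ be the set of primitive $\chi$ with $|\mathcal L(\chi)|\ge V$. Let $D_0$ be the least power of $p$ with $D_0\ge V^2q^{-5\varepsilon}$, so that $q^{4/17}\le D_0<q$. The set
$$\mathcal Y=\{\chi\psi:\chi\in\mathcal X,\ \psi\text{ a character modulo } D_0\}$$
consists of at most $D_0|\mathcal X|$ primitive characters. It is invariant under twisting by characters $\psi$ modulo $D_0$, and averaging $|\mathcal L(\chi\psi)|^2$ over $\psi$ imposes $n_1\equiv n_2\pmod{D_0}$. Therefore
$$V^2|\mathcal X|\le\sum_{\chi\in\mathcal Y}|\mathcal L(\chi)|^2=\sum_{\chi\in\mathcal Y}\Big(O(1)+\sum_{D_0\le D\le M}\Delta_D(\chi)\Big)\ll D_0|\mathcal X|q^{4\varepsilon}\log q+\sum_{D_0\le D\le M}\mathcal T(D).$$

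The first term on the right is $o(V^2|\mathcal X|)$. Proposition 5 now gives $V^6|\mathcal X|\lesssim q^{21/17}$ and $V^{12}|\mathcal X|\lesssim q^{2-\delta}$. Summing over $O(\log q)$ dyadic values of $V$ proves the Theorem. ∎

## 5. Proof of Proposition 5

Put
$$Q=q/D,\qquad E=D^2/p,\qquad \eta=D^2/12\in E\mathbb Z_p,\qquad N=q^{1+\varepsilon}/D^2.$$
As $q$ is large, we have $D^5\ge p^2q$ and $p^2\le Q\le E^2$.

### 5.1 Poisson summation

For $i\ge1$, the $p$-adic logarithm maps $1+p^i\mathbb Z_p$ isomorphically onto $p^i\mathbb Z_p$. So for primitive $\chi$ there is a unit $A$ such that $\chi(u)=e_q(A\log u)$ on $1+p\mathbb Z_p$ (Postnikov's formula). The class of $A$ modulo $Q$ determines $\chi$ on $1+D\mathbb Z_p$, so it is shared by at most $D$ characters.

In $\Delta_D(\chi)$ write $n_1=n_2+Dh$ with $p\nmid hn_2$, and put $x=h/(n_2+Dh/2)\in\mathbb Z_p^\times$. Then
$$\log\frac{n_1}{n_2}=\log\frac{1+Dx/2}{1-Dx/2}\equiv D(x+\eta x^3)\pmod q,$$
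because the later terms of the series are divisible by $D^5/p$. Hence
$$\chi(n_1)\overline{\chi(n_2)}=e_Q(Ax+A\eta x^3).$$
From here on, $A$ may be any unit in its class modulo $Q$.

Apply Poisson summation in $n_2$ modulo $Q$, and substitute $n_2=h/x-Dh/2$ in the complete sum. This gives
$$\Delta_D(\chi)=\frac1Q\sum_{p\nmid h}\sum_{j\in\mathbb Z}\Omega(h,j)\,e_Q\Big(-\frac{Dhj}2\Big)\sum^{*}_{x\bmod Q}e_Q\Big(Ax+\frac{hj}x+A\eta x^3\Big),$$
where
$$\Omega(h,j)=\int\omega(u+Dh/M)\,\omega(u)\,e(-jMu/Q)\,du.$$
The weight $\Omega$ is $O(1)$ and vanishes unless $|h|\le M/D$. By repeated integration by parts, the terms with $|j|>q^\varepsilon Q/M$ contribute $O(1)$. Lemma 2 with $\phi(x)=Ax+hj/x$ now gives
$$\Delta_D(\chi)=\frac1{\sqrt Q}\sum_{\substack{0<|h|\le M/D\\ 0<|j|\le q^\varepsilon Q/M}}\Omega(h,j)\sum_{\substack{x\in\mathbb Z_p^\times\\ Ax^2=hj}}\theta_Q\Big(\frac{2A}x\Big)e_Q\Big(2Ax+A\eta x^3-\frac{Dhj}2\Big)+O(1). \tag{11}$$
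The product of the upper limits for $|h|$ and $|j|$ is $N$.

### 5.2 The range $D>q^{0.333}$

We show that $\mathcal T(D)=0$. The trivial bound for the main term of (11) is
$$O(NQ^{-1/2})=O\big(q^\varepsilon(q/D^3)^{1/2}\big),$$
which suffices if $D\ge q^{1/3}$.

Let $q^{0.333}<D<q^{1/3}$. One of $h,j$ has a range of length at least $N^{1/2}\ge Q^{2/9}$. Fix the other variable, and restrict the long one to a class $m_0+pu$ with $p\nmid m_0$. The roots of $Ax^2=hj$ in $\mathbb Z_p^\times$, if any, form two branches $x=\pm x_0(1+pu/m_0)^{1/2}$.

On each branch $\theta_Q$ is constant. The sixth derivative of $2Ax$ in $u$ has valuation $6+v(945)$, and that of the rest of the phase is divisible by $\eta$. So the phase has type 6. The total variation of $\Omega$ in either variable is $O(q^\varepsilon)$, since $\partial_h\Omega\ll D/M$ and $\partial_j\Omega\ll M/Q$.

By Lemma 3 and partial summation, the main term of (11) is
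$$\lesssim(q/D^3)^{1/2}Q^{-1/216}\le q^{1/2000-1/324}.$$
Hence $\Delta_D(\chi)\ll1$, and again $\mathcal T(D)=0$.

### 5.3 Passing to $\mathbb Z/R\mathbb Z$

Now let $D\le q^{0.333}$. Let $\Upsilon\ge1$ be a power of $p$ with
$$\Upsilon^2\le q/D^3,\qquad R:=E\Upsilon\ge4N. \tag{12}$$
Then $R<Q\le E^2$ and $R^2\le EQ$. In particular $\Upsilon\le E$, $R\mid\eta^2$ and $Q\mid\eta(Q/R)^2$.

Split the units $A\bmod Q$ into classes modulo $Q/R$. Squaring is an automorphism of $1+(Q/R)\mathbb Z_p$, so the class of a unit $A_0$ is parametrised by
$$A=A_0\lambda^2,\qquad\lambda=1+wQ/R,\qquad w\bmod R.$$
The roots in (11) are $x=y/\lambda$, where $A_0y^2=hj$. The factor $\theta_Q(2A/x)=\theta_Q(2A_0/y)$ does not depend on $w$. Since $\eta/\lambda\equiv\eta(1-wQ/R)\pmod Q$, we have
$$2Ax+A\eta x^3\equiv A_0(2y+\eta y^3)+\frac QR\,w\xi\pmod Q,\qquad \xi=A_0(2y-\eta y^3).$$
Since $R\mid\eta^2$, we also have
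$$f(\xi):=\frac{\xi^2}{4A_0}+\frac{\eta\xi^4}{16A_0^3}\equiv A_0y^2=hj\pmod R.$$

Thus $\xi$ lies in the set $X$ of §3. Moreover $\xi\bmod R$ determines the integer $hj$, because $|hj|\le N\le R/4$. By the divisor bound, (11) becomes
$$\Delta_D(\chi)=q^\varepsilon Q^{-1/2}\mathcal D(w)+O(1),$$
with coefficients $|a_\xi|\le1$ that depend on $A_0$ but not on $w$.

Take $Z=q^{2\varepsilon}Q^{1/2}$, so that $Z^2/N=q^{3\varepsilon}D\ge\sqrt E$ and $\Lambda\le q/D^3$. If $|\Delta_D(\chi)|\ge q^{4\varepsilon}$, then $|\mathcal D(w)|\ge Z$ and $|\Delta_D(\chi)|\lesssim|\mathcal D(w)|/Z$. There are at most $Q/R$ classes, and at most $D$ characters for each $A\bmod Q$. Hence
$$\mathcal T(D)\lesssim\frac{q}{D^2\Upsilon}\max_{A_0}T. \tag{13}$$
If also $R\le N^{4/3}$, Proposition 4(a) turns this into
$$\mathcal T(D)\lesssim\frac{q^2}{D^5}\Big(\Upsilon^{-1}+\Upsilon^{-\frac{k-1}{2k}}\Big(\frac{D^4}q\Big)^{\frac1k}+\Upsilon^{\frac k2}\,\frac{D^{7/2}}q\Big). \tag{14}$$

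### 5.4 Choice of parameters

In each case $\Upsilon$ is the largest power of $p$ not exceeding the stated size.

**The range $q^{4/17}\le D\le q^{0.26}$.** Take $k=2$ and $\Upsilon\asymp(q/D^3)^{2/5}$. Then $q^{10/17}\ll R\le q^{0.608}$ and $q^{0.48}\le N\le q^{9/17+\varepsilon}$, so (12) holds and $R\le N^{4/3}$. The last two terms in the bracket of (14) are both $\asymp q^{-3/5}D^{23/10}$, and the first is smaller. Thus
$$\mathcal T(D)\lesssim q^{7/5}D^{-27/10}\le\min\big(q^{21/17}D^{-2},\ q^{1.998}D^{-5}\big),$$
as required.

For $D\ge q^{0.26}$ we have $q^2D^{-5}\le q^{1.22}D^{-2}\le q^{21/17}D^{-2}$. So in the remaining two ranges it suffices to prove $\mathcal T(D)\lesssim q^{2-\delta}D^{-5}$.

**The range $q^{0.26}\le D\le q^{17/64}$.** Take $k=20$ and $\Upsilon\asymp q^{0.007}$. Then $q^{0.52}\le R\le q^{0.54}$ and $q^{15/32}\le N\le q^{0.48+\varepsilon}$, so (12) holds and $R\le N^{4/3}$. Since $D^4/q\le q^{1/16}$ and $D^{7/2}/q\le q^{-9/128}$, the bracket in (14) is
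$$\ll q^{-0.007}+q^{-(0.133-0.125)/40}+q^{0.07-9/128}\ll q^{-\delta}.$$

**The range $q^{17/64}\le D\le q^{0.333}$.** Take $\Upsilon\asymp q^\delta$. Then (12) holds, because $q/D^3\ge q^{0.001}$, $R\gg q^{17/32}$ and $N\le q^{15/32+\varepsilon}$. Moreover $N^{17/30}\le q^\varepsilon D$, and
$$R^{1/2-\kappa}\le Dq^{\delta/2}D^{-2\kappa}\le Dq^{1/10000-1/9728}\le D.$$
As $Z^2/N=q^{3\varepsilon}D$, Proposition 4(b) applies and gives $T\ll q/D^3$. By (13), $\mathcal T(D)\lesssim q^{2-\delta}D^{-5}$.

This completes the proof of Proposition 5, and hence of the Theorem. ∎
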